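\documentclass[oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Hc}{\mathrm{H}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\qb}[2]{\genfrac[]{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Tr}{Tr}
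\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{A short construction of the anticyclotomic Euler system for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Graham and Shah that special cycles on unitary Shimura varieties of signature $(1,2n-1)$ give rise to a split anticyclotomic Euler system. The Euler factors come from one count of lattices and the $q$-binomial theorem.
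\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kolyvagin's work on elliptic curves \cite{Kol90} rests on the trace relations between Heegner points, and these are proved by listing the sublattices of prime index in a lattice of rank two. Graham and Shah \cite{GS23} extended the relations, at primes which split in an imaginary quadratic field $E$, to the cycles attached to the embedding
\[
\Hb_0=\mathrm{U}(1,n-1)\times \mathrm{U}(0,n)\hookrightarrow \Gb_0=\mathrm{U}(1,2n-1).
\]
Their proof goes through a good deal of general theory, and so do the later proofs of the tame relations in \cite{Sha24} and \cite{CFL24}. In this paper we show that listing sublattices is still enough.

The setting is that of \cite{GS23}. Let $\pi_0$ be a cuspidal automorphic representation of $\Gb_0$ with discrete series component at infinity. Let $\pi$ be a cohomological lift of $\pi_0$ to the similitude group, with trivial central character and cuspidal weak base-change, and let $\rho_\pi$ be the associated $2n$-dimensional $p$-adic representation of $\Gal(\overline E/E)$. Fix a finite set of primes $S$ outside which $E$ and $\pi_0$ are unramified. Write $\cR$ for the set of square-free products of split primes outside $S\cup\{p\}$, and $E[N]$ for the ring class field of conductor $N$.

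\begin{theoremx}[Graham--Shah]\label{ThmA}
Let $n\geq 1$ be odd, and let $p\notin S$ be an odd prime which is split in $E$. Suppose that the following hold (see Assumption \ref{Assump}):
\begin{itemize}
\item $\rho_\pi$ is absolutely irreducible and has a modular parameterisation;
\item $\pi_{0,f}$ has an $\Hb_0$-linear model;
\item $\pi_0$ is Siegel ordinary at $p$.
\end{itemize}
Choose a Galois stable lattice $T_\pi\subset\rho_\pi$ and a prime $\lambda$ of $E$ above each prime $\ell\in\cR$, and put $P_\lambda(X)=\det(1-\Fr_\lambda^{-1}X\mid T_\pi(n))$. Then there are classes $c_{mp^r}\in \Hc^1(E[mp^r],T_\pi^*(1-n))$, for $m\in\cR$ and $r\geq 0$, such that for a prime $\ell$
\begin{equation}\label{Relations}
\cores^{E[\ell mp^r]}_{E[mp^r]}c_{\ell mp^r}=
\begin{cases}
P_\lambda(\Fr_\lambda^{-1})\,c_{mp^r}&\text{if }\ell m\in\cR,\\
c_{mp^r}&\text{if }\ell=p.
\end{cases}
\end{equation}
After inverting $p$ one has $c_{mp^r}=C\,d_{mp^r}$, where $C$ is a positive integer independent of $m$ and $r$, and $d_{mp^r}$ is the Abel--Jacobi class of special cycles given in Definition \ref{DefClasses}.
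\end{theoremx}

\begin{remark}
The last sentence is what gives the theorem content, since the zero classes also satisfy (\ref{Relations}). Up to a non-zero constant, the classes $d_{p^r}$ are those of \cite{GS23}; see Remark \ref{Comparison}. As in that paper, nothing is asserted about their non-vanishing.
\end{remark}

\subsection{Outline of the paper}

All our classes live on a single Shimura variety $Y$ for the similitude group $\Gb$. In section \ref{SecCycles} we attach to each $g\in\Gb(\Af)$ the class $Z_N(g)$ of a translated special cycle on $Y_{E[N]}$. It is normalised so that the Galois group acts on $g$ from the left, Hecke operators act on $g$ from the right, and traces only change $N$. A norm relation is then an identity between values of the function $Z_N$.

To state the identity needed at a prime $\ell\neq p$, let $\nu(h)=\det h_2/\det h_1$ for $h=\diag(h_1,h_2)\in\GL_n\times\GL_n$. We identify cosets $g\GL_{2n}(\ZZ_\ell)$ with lattices $g\ZZ_\ell^{2n}$, and write $\cL_k$ for the set of lattices $\ell\ZZ_\ell^{2n}\subset L\subset\ZZ_\ell^{2n}$ of index $\ell^k$ in $\ZZ_\ell^{2n}$. For $0\leq i\leq n$, let $R_i$ be the number of $n\times n$ matrices of rank $i$ over $\FF_\ell$, let $X_i=\diag(1,\dots,1,0,\dots,0)$ be the $n\times n$ matrix with $i$ ones, and put
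\[
g_i=\begin{pmatrix}1&\ell^{-1}X_i\\&1\end{pmatrix},\qquad
\gamma_i=(-1)^i\,\ell^{-n(n+1)/2}\,R_i\prod_{s=1}^{n-i}(\ell^s-1).
\]

\begin{theoremx}\label{ThmB}
Let $M$ be a $\ZZ[1/\ell]$-module with an automorphism $F$. Let $f\colon\GL_{2n}(\QQ_\ell)/\GL_{2n}(\ZZ_\ell)\to M$ be a function such that $f(hg)=F^{\ord_\ell\nu(h)}f(g)$ for all $h\in\GL_n(\QQ_\ell)\times\GL_n(\QQ_\ell)$. Then
\[
\sum_{k=0}^{2n}(-1)^k\ell^{\binom k2-nk}\,F^k\sum_{L\in\cL_k}f(L)\;=\;\sum_{i=0}^n\gamma_i\,f(g_i).
\]
\end{theoremx}

The left-hand side is the Hecke polynomial which specialises to $P_\lambda$. The right-hand side tells us which cycles to take at conductor $\ell$, and the divisibility needed for their integrality can be read off from $\gamma_i$. Theorem \ref{ThmB} is proved in section \ref{SecHorizontal}. The relation at $p$ comes from multiplying two block matrices (section \ref{SecVertical}), and Theorem \ref{ThmA} is deduced in section \ref{SecES}.

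We know of three earlier proofs of the tame relations. The one in \cite[\S 7]{GS23} follows the method of \cite{LSZ22}. It uses Shalika models, the Friedberg--Jacquet zeta integral, multiplicity one for twisted linear periods, and an inclusion-exclusion over chains of lattices. Cai, Fan and Lai \cite{CFL24}, building on \cite{LS24}, use the relative Satake isomorphism and a refined Cartan decomposition for spherical varieties. The closest to ours is that of Shah \cite{Sha24}. He proves a general criterion for the existence of norm compatible classes, in terms of congruences for the degrees of twisted restrictions of the Hecke polynomial, and computes these restrictions by means of Schubert cells.

For this pair of groups, the idea of sorting the terms of the Hecke polynomial into $\Hb_0$-orbits is due to Shah, as is the observation that $q$-analogues of $(1-1)^k$ appear. Computations of this kind for other pairs go back to \cite{Cor18} and \cite{Jet14}. What we add is that Goursat's lemma gives all the orbits and multiplicities at once, and that the resulting sum collapses to the closed form in Theorem \ref{ThmB}. The classes can therefore be written down directly, with no existence criterion and no cell decomposition.

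The global argument also borrows several ideas. Weighting cycles by a volume comes from \cite{LSZ22}, and the cycles at $p$ are those used in \cite{GS23}, following \cite{Loe21}. Deducing cohomological triviality from the relation at $p$, and removing torsion at the end by irreducibility, are both ideas from \cite{GS23}. We prove all the relations with rational coefficients at fixed level and then bound the denominators. This makes the cohomology functors, completed pushforwards and Iwasawa cohomology of that paper unnecessary. No result from any of the papers just discussed is used in the proofs.

\subsection{Notation and conventions}

\begin{itemize}
\item We fix $E\subset\overline E\subset\CC\cong\overline\QQ_p$. This singles out a prime $\mathfrak p$ of $E$ above $p$.
\item $\Fr_\lambda$ is an arithmetic Frobenius. The Artin map $\Art\colon\mathbb A_{E,f}^\times\to\Gal(E^{\mathrm{ab}}/E)$ sends uniformisers to geometric Frobenius elements. The field $E[N]$ corresponds to $E^\times\widehat{\mathcal O}_N^\times$, where $\mathcal O_N=\ZZ+N\mathcal O_E$.
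\item Block matrices have blocks of size $n\times n$. We put
\[
u(X)=\begin{pmatrix}1&X\\&1\end{pmatrix},\qquad
w=\begin{pmatrix}&1\\1&\end{pmatrix},\qquad
\tau=\begin{pmatrix}p&\\&1\end{pmatrix}\in\GL_{2n}(\QQ_p).
\]
\item \'Etale cohomology is the continuous cohomology of \cite{Jan88}. For a $\QQ_p$-sheaf it is obtained from the cohomology of a lattice by inverting $p$.
\item $\qb da$ is the number of $a$-dimensional subspaces of $\FF_\ell^d$.
\end{itemize}

\section{Preliminaries: Unitary groups}

\subsection{The groups}

Let $\Gb$ be the group of similitudes of the Hermitian form $\diag(1,-1,\dots,-1)$ on $E^{2n}$, and let $\Hb$ be its block diagonal subgroup. The groups $\Gb_0$ and $\Hb_0$ are the kernels of the similitude factor, and $\nu$ is a character $\Hb\to\mathrm U(1)$. If $q$ is $p$ or a prime in $\cR$, the chosen prime of $E$ above $q$ gives an identification
\[
\Gb(\QQ_q)=\QQ_q^\times\times\GL_{2n}(\QQ_q).
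\]
The second factor is $\Gb_0(\QQ_q)$, and we regard it as a subgroup of $\Gb(\Af)$. We write $\Hb_0(\ZZ_q)=\GL_n(\ZZ_q)\times\GL_n(\ZZ_q)$.

By Hilbert's Theorem 90, the map $s\mapsto\bar s/s$ is an open surjection $\mathbb A_{E,f}^\times\to\mathrm U(1)(\Af)$ which carries $E^\times$ onto $\mathrm U(1)(\QQ)$. Its kernel $\Af^\times=\QQ^\times\widehat\ZZ^\times$ acts trivially on $E[N]$. We thus obtain a continuous homomorphism
\[
\theta_N\colon\Hb(\Af)\to\Gal(E[N]/E),\qquad \theta_N(h)=\Art(s)|_{E[N]}\quad\text{when }\nu(h)=\bar s/s,
\]
which is trivial on $\Hb(\QQ)$. For $h\in\Hb(\QQ_q)$ with $q$ as above, one can take $s$ to be $\nu(h)^{-1}$ at the chosen prime and $1$ elsewhere. Hence
\begin{equation}\label{Theta}
\theta_N(h)=
\begin{cases}
1&\text{if }q\mid N\text{ and }\nu(h)\in 1+N\ZZ_q,\\
\Fr_\lambda^{\ord_\ell\nu(h)}&\text{if }q=\ell\in\cR\text{ and }\ell\nmid N.
\end{cases}
\end{equation}

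\subsection{The Shimura varieties}

Define $x_0\colon\mathrm{Res}_{E/\QQ}\mathbb G_m\to\Hb$ by $x_0(s)=\diag(s,\bar s,\dots,\bar s)$. Its conjugacy classes under $\Gb(\RR)$ and $\Hb(\RR)$ give complex Shimura varieties $\Sh_\Gb(K)$ and $\Sh_\Hb(U)$, which for neat levels are smooth of dimensions $2n-1$ and $n-1$. For both groups the rational points of the centre are discrete in its $\Af$-points. A neat level group therefore acts freely at infinite level, and change of neat level is finite \'etale of degree equal to the index.

We view the canonical model of $\Sh_\Gb(K)$ as a variety over $E$. By its definition \cite[Definition 12.8]{Mil05}, if $\sigma\in\Aut(\CC/E)$ restricts to $\Art(s)$ on $E^{\mathrm{ab}}$, then
\begin{equation}\label{Reciprocity}
\sigma[x_0,g]=[x_0,x_0(s)g].
\end{equation}
We identify the complex points of the $E$-scheme $\Sh_\Gb(K)_{E[N]}$ with $\Sh_\Gb(K)(\CC)\times\Gal(E[N]/E)$.

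Let $K$ be neat and $g\in\Gb(\Af)$. Call a compact open subgroup $U\subset\Hb(\Af)$ \emph{admissible} for $(g,N)$ if $U\subset gKg^{-1}\cap\ker\theta_N$. For such a subgroup there is a morphism of complex varieties
\[
\iota_{g,N}\colon\Sh_\Hb(U)\to\Sh_\Gb(K)_{E[N]},\qquad [x,h]\mapsto([x,hg],\theta_N(h)).
\]

\begin{lemma}\label{Models}
The maps $\iota_{g,N}$ are finite. The varieties $\Sh_\Hb(U)$ have models over $E$ for which these maps, changes of level and right translations are all defined over $E$.
\end{lemma}

\begin{proof}
By \cite[Proposition 1.15]{Del71}, which allows compact factors such as $\mathrm U(0,n)$, there is a compact open $K'\supset U$ such that $\Sh_\Hb(U)\to\Sh_\Gb(K')_\CC$ is a closed immersion. The same is then true at level $K'\cap gKg^{-1}$, so $\iota_{g,N}$ is finite.

Since $\Hb(\QQ)$ is dense in $\Hb(\RR)$, the points $[x_0,h]$ are dense in $\Sh_\Hb(U)$. By (\ref{Reciprocity}), their images in $\Sh_\Gb(K')$ are permuted by $\Aut(\CC/E)$. So $\Sh_\Hb(U)$ descends to $E$, and (\ref{Reciprocity}) holds on this model. As $\theta_N(x_0(s))=\Art(s)|_{E[N]}$, each of the maps in question commutes with $\Aut(\CC/E)$ on this dense set of points. It is therefore defined over $E$.
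\end{proof}

Let $V$ be an algebraic representation of $\Gb_{\QQ_p}$, on which $\Gb(\Af)$ acts through $\Gb(\QQ_p)$. The group $\Gb(\Af)$ acts on pairs $(y,v)$, with $y$ a point at infinite level and $v\in V$, by $(y,v)g=(yg,g^{-1}v)$. The quotient by $K$ is a lisse sheaf $\sV$ on $\Sh_\Gb(K)$, and the same formula lifts right translations to $\sV$. For $a\in\Gb(\Af)$ put $K_a=K\cap aKa^{-1}$. The Hecke operator $T_a$ on cohomology with coefficients in $\sV(n)$ is pullback to $\Sh_\Gb(K_a)$ followed by pushforward along right translation by $a$.

\subsection{Automorphic assumptions}

From now on $V$ is the irreducible representation attached to the discrete series $\pi_\infty$. Its highest weight has the form $(0;\mu_1,\dots,\mu_{2n})$, and we put $\kappa=\mu_1+\dots+\mu_n$. The representation $\rho_\pi$ is provided by \cite[\S 8.5]{Mor10} and \cite[Theorem 3.2.3]{CH13}; this is the only place where the parity of $n$ plays a role. We use two of its properties.
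\begin{itemize}
\item[(a)] Let $\ell\in\cR$ be prime and let $\lambda$ be either prime above it. Then $\rho_\pi$ is unramified at $\lambda$, and $\Fr_\lambda^{-1}$ has eigenvalues $\ell^{n-1/2}\beta_j$, where $\beta_1,\dots,\beta_{2n}$ are the Satake parameters of $\pi_{0,\ell}$ as a representation of $\GL_{2n}(E_\lambda)$.
\item[(b)] The Hodge--Tate weights of $\rho_\pi$ at $\mathfrak p$ are $\mu_j+2n-j$, where $\QQ_p(1)$ has weight $-1$.
\end{itemize}

Let $J\subset\GL_{2n}(\ZZ_p)$ consist of the matrices which are block upper triangular modulo $p$, and put $W=\rho_\pi^*(1-n)$. The hypotheses of Theorem \ref{ThmA} have the following meaning.

\begin{assumption}\label{Assump}
\leavevmode
\begin{enumerate}
\item $\rho_\pi$ is absolutely irreducible, and there is a $\Gb(\Af)\times\Gal(\overline E/E)$-equivariant surjection
\[
\varinjlim_K\Hc^{2n-1}\big(\Sh_\Gb(K)_{\overline E},\sV(n)\big)\otimes\overline\QQ_p\to\pi_f^\vee\otimes W.
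\]
\item There is a non-zero $\Hb_0(\Af)$-invariant linear form on $\pi_{0,f}$.
\item The operator $p^\kappa[J\tau J]$ on $\pi_p^J$ has an eigenvalue $\alpha$ which is a $p$-adic unit.
\end{enumerate}
\end{assumption}

Fix a neat level $K=\prod_qK_q$ and a non-zero $\varphi\in\pi_f^K$ such that $K_p=\ZZ_p^\times\times J$, $K_\ell=\ZZ_\ell^\times\times\GL_{2n}(\ZZ_\ell)$ for all primes $\ell\in\cR$, and $p^\kappa[J\tau J]\varphi=\alpha\varphi$. Put $Y=\Sh_\Gb(K)$. Composing the map in (1) with evaluation at $\varphi$ gives a Galois equivariant map
\[
\pr_\varphi\colon\Hc^{2n-1}(Y_{\overline E},\sV(n))\to W.
\]
We replace $W$ and its lattice $T=T_\pi^*(1-n)$ by models over a finite extension of $\QQ_p$ which contains $\alpha$ and over which $\pr_\varphi$ is defined.

The group $\Gb(\Af)$ acts on cohomology by pullback, and for this action $T_a$ is the double coset operator $[Ka^{-1}K]$. It is thus adjoint to $[KaK]$ on $\pi_f^K$, so $\pr_\varphi\circ T_a=t\,\pr_\varphi$ whenever $[KaK]\varphi=t\varphi$. Let $T_{\lambda,k}$ be the operator attached to $\diag(\ell,\dots,\ell,1,\dots,1)\in\GL_{2n}(\QQ_\ell)$, with $k$ entries equal to $\ell$. Its double coset corresponds to the set of lattices $\cL_k$, and acts on a spherical vector by $t_k=\ell^{k(2n-k)/2}e_k(\beta_1,\dots,\beta_{2n})$, where $e_k$ is the elementary symmetric polynomial \cite[\S 3]{Gro98}. In other words,
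\begin{equation}\label{Satake}
\sum_{k=0}^{2n}(-1)^k\ell^{\binom k2-nk}\,t_kX^k=\prod_{j=1}^{2n}(1-\ell^{-1/2}\beta_jX).
\end{equation}
By (a), the right-hand side is $P_\lambda(X)$. If we set $\cU=p^\kappa T_\tau$ and $\mathcal P_\lambda(X)=\sum_k(-1)^k\ell^{\binom k2-nk}\,T_{\lambda,k}X^k$, then
\begin{equation}\label{Eigen}
\pr_\varphi\circ\cU=\alpha\,\pr_\varphi,\qquad \pr_\varphi\circ\mathcal P_\lambda(X)=P_\lambda(X)\,\pr_\varphi.
\end{equation}

The linear model is needed only for the following lemma, which is trivial for constant coefficients.

\begin{lemma}\label{Branching}
There is a non-zero $\Hb$-invariant vector $v\in V$.
\end{lemma}

\begin{proof}
An irreducible admissible representation of $\GL_{2n}(\QQ_\ell)$ with a non-zero $\GL_n\times\GL_n$-invariant linear form is self-dual \cite[Theorem 1.1]{JR96}. This applies to $\pi_{0,\ell}$ for every prime $\ell\in\cR$. The primes of $E$ above these have density one, so (a) and the Chebotarev density theorem give $\rho_\pi\cong\rho_\pi^*(1-2n)$. By (b) we have $\mu_j=-\mu_{2n+1-j}$, and so $V\cong V^*$.

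For $g\in\GL_{2n}$ and $j\leq n$, let $\Delta_j(g)$ be the lower left $j\times j$ minor of $g\diag(1_n,-1_n)g^{-1}$. This function is right $\Hb_0$-invariant. It is non-zero, because $\diag(1_n,-1_n)$ is conjugate to the antidiagonal permutation matrix. Under left translation it is a highest weight vector of weight $(1,\dots,1,0,\dots,0,-1,\dots,-1)$, with $j$ entries of each sign. Hence $\Delta_n^{\mu_n}\prod_{j<n}\Delta_j^{\mu_j-\mu_{j+1}}$ generates a copy of $V$, on which evaluation at $1$ is a non-zero $\Hb_0$-invariant linear form. The lemma follows, since $V\cong V^*$ and the factor $\GL_1$ acts trivially.
\end{proof}

\section{Special cycles}\label{SecCycles}

In this section we define the classes $Z_N(g)$ and prove the four properties through which they will be used. Put $\mathcal M_N=\Hc^{2n}(Y_{E[N]},\sV(n))$. An element of $\Gal(E[N]/E)$ acts on $\mathcal M_N$ by pullback along the corresponding translation of $Y(\CC)\times\Gal(E[N]/E)$, and for $N\mid N'$ there is a trace map $\Tr^{N'}_N\colon\mathcal M_{N'}\to\mathcal M_N$. Both commute with the Hecke operators.

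Fix a $K$-stable lattice $\Lambda\subset V$, with associated sheaf $\sL$. A class in $\mathcal M_N$ (resp.\ in $\Hc^1(E[N],W)$) is \emph{integral} if it comes from cohomology with coefficients in $\sL(n)$ (resp.\ in $T$). A family of classes, with $N$ allowed to vary, is \emph{bounded} if multiplication by one positive integer makes all of them integral.

\subsection{The cycle classes}

Let $\iota\colon X\to X'$ be a finite morphism of smooth equidimensional varieties over $E$, put $d=\dim X'-\dim X$, and let $\mathscr F$ be a lisse $\ZZ_p$- or $\QQ_p$-sheaf on $X'$. Poincar\'e duality gives $R\iota^!\mathscr F(d)[2d]=\iota^*\mathscr F$ (see \cite[XVIII, 3.2.5]{SGA4}, and \cite{Eke90} for adic coefficients), and hence a Gysin map
\[
\iota_*\colon\Hc^j(X,\iota^*\mathscr F)\to\Hc^{j+2d}(X',\mathscr F(d)).
\]
These maps are natural in $\mathscr F$ and compatible with composition and with \'etale base change. If $\iota$ is \'etale, then $\iota_*$ is the trace.

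Fix $v$ as in Lemma \ref{Branching}, and a Haar measure on $\Hb(\Af)$ giving compact open subgroups rational volume. If $U$ is admissible for $(g,N)$, then $g^{-1}v$ is fixed by $g^{-1}Ug$. So $[x,h]\mapsto([x,hg],g^{-1}v)$ is a section $s_g$ of $\iota_{g,N}^*\sV$. It is defined over $E$, by Lemma \ref{Models} applied at all levels.

\begin{definition}
We set $Z_N(g)=\vol(U)\cdot(\iota_{g,N})_*(s_g)\in\mathcal M_N$.
\end{definition}

This does not depend on $U$, because passing to a subgroup of index $d$ multiplies the pushforward by $d$ and divides the volume by $d$.

\begin{proposition}\label{Formal}
Let $g,a\in\Gb(\Af)$.
\begin{enumerate}
\item $Z_N(hgk)=\theta_N(h)\,Z_N(g)$ for $h\in\Hb(\Af)$ and $k\in K$.
\item $\Tr^{N'}_NZ_{N'}(g)=Z_N(g)$ for $N\mid N'$.
\item $T_aZ_N(g)=\sum_{b\in KaK/K}Z_N(gb)$.
\item If $U$ is admissible for $(g,N)$ and $t\in\QQ_p$ satisfies $tg^{-1}v\in\Lambda$, then $t\vol(U)^{-1}Z_N(g)$ is integral.
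\end{enumerate}
\end{proposition}

\begin{proof}
(1) Replacing $g$ by $gk$ changes neither $\iota_{g,N}$ nor $s_g$. If $U$ is admissible for $(g,N)$, then $hUh^{-1}$ is admissible for $(hg,N)$ and has the same volume. Right translation by $h$ is an isomorphism $\Sh_\Hb(hUh^{-1})\to\Sh_\Hb(U)$. It identifies $\iota_{hg,N}$ with $\iota_{g,N}$ followed by translation by $\theta_N(h)^{-1}$, and it identifies $s_{hg}$ with $s_g$ since $h$ fixes $v$. Pushforward along that translation is the action of $\theta_N(h)$.

(2) For $U$ admissible for $(g,N')$, the map $\iota_{g,N}$ is $\iota_{g,N'}$ followed by the projection $Y_{E[N']}\to Y_{E[N]}$.

(3) Write $K=\bigsqcup_jk_jK_a$, so that $KaK=\bigsqcup_jk_jaK$. Choose $U$ inside $\ker\theta_N$ and inside every $gk_jK_ak_j^{-1}g^{-1}$. The maps $[x,h]\mapsto([x,hgk_j],\theta_N(h))$ are then lifts of $\iota_{g,N}$ to level $K_a$. There are $[K:K_a]$ of them, and they differ at every point because $K$ acts freely at infinite level. So the covering $\Sh_\Gb(K_a)\to Y$ pulls back to a disjoint union of copies of $\Sh_\Hb(U)$ indexed by $j$. By base change, the pullback of $Z_N(g)$ to level $K_a$ is the sum of the classes $Z_N(gk_j)$ formed at that level. Right translation by $a$ pushes these forward to the classes $Z_N(gk_ja)$.

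(4) The section $ts_g$ comes from a section of $\iota_{g,N}^*\sL$.
\end{proof}

\subsection{The Abel--Jacobi map}

For $z\in\mathcal M_N$, let $\bar z$ be its image in $\Hc^{2n}(Y_{\overline E},\sV(n))$. If $\bar z=0$, the Hochschild--Serre spectral sequence \cite[\S 3]{Jan88} attaches to $z$ a class in $\Hc^1(E[N],\Hc^{2n-1}(Y_{\overline E},\sV(n)))$. This construction commutes with Hecke operators and with $\Gal(E[N]/E)$, and turns trace into corestriction. Applying $\pr_\varphi$, we obtain a class
\[
\AJ_\varphi(z)\in\Hc^1(E[N],W).
\]

\begin{lemma}\label{Bounded}
Each operator $T_a$ preserves boundedness, and so does $\AJ_\varphi$.
\end{lemma}

\begin{proof}
If $Ca^{-1}\Lambda\subset\Lambda$, then $CT_a$ is defined on cohomology with coefficients in $\sL(n)$, for every $N$. For the second claim, recall that the groups $\Hc^j(Y_{\overline E},\sL(n))$ are finitely generated over $\ZZ_p$. Let $C'$ be the order of the torsion subgroup for $j=2n$. If $z$ is integral and $\bar z=0$, then $C'z$ has an integral lift which vanishes over $\overline E$. This lift has an Abel--Jacobi image with coefficients in $\Hc^{2n-1}(Y_{\overline E},\sL(n))$, and a fixed multiple of $\pr_\varphi$ carries this module into $T$.
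\end{proof}

\section{Horizontal norm relations}\label{SecHorizontal}

This section concerns only $\GL_{2n}(\QQ_\ell)$, for any prime $\ell$ and any $n\geq 1$. We will use the $q$-binomial theorem in the form
\begin{equation}\label{qBinomial}
\sum_{a=0}^d(-1)^a\ell^{\binom a2}\qb da\,y^a=\prod_{s=0}^{d-1}(1-\ell^sy).
\end{equation}

\subsection{Lattice counting}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Write $\QQ_\ell^{2n}=V_1\oplus V_2$ and $\ZZ_\ell^{2n}=O_1\oplus O_2$ for the block decompositions. For $L\in\bigcup_k\cL_k$, let $L_j^-=L\cap V_j$ and let $L_j^+$ be the projection of $L$ to $V_j$, so that
\[
\ell O_j\subset L_j^-\subset L_j^+\subset O_j\qquad(j=1,2).
\]
By Goursat's lemma, to give $L$ is to give these two flags and an isomorphism $L_2^+/L_2^-\to L_1^+/L_1^-$, whose graph is $L/(L_1^-\oplus L_2^-)$. Put
\[
i=\dim L_j^+/L_j^-,\qquad a=\dim O_1/L_1^+,\qquad b=\dim O_2/L_2^+.
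\]
Then $0\leq a,b\leq n-i$ and $L\in\cL_{a+b+i}$. Since $R_i=\qb ni^2\,|\GL_i(\FF_\ell)|$, the number of lattices with invariants $(i,a,b)$ is
\[
\qb ni\qb{n-i}a\cdot\qb ni\qb{n-i}b\cdot|\GL_i(\FF_\ell)|=R_i\qb{n-i}a\qb{n-i}b.
\]

To find $f(L)$, choose $h=\diag(h_1,h_2)$ with $h_1O_1=L_1^-$ and $h_2O_2=L_2^+$. Then $\ord_\ell\nu(h)=b-a-i$. The lattice $h^{-1}L$ meets $V_1$ in $O_1$ and projects onto $O_2$, and its projection to $V_1/O_1$ is isomorphic to $\FF_\ell^i$. It is therefore $u(\ell^{-1}X)\ZZ_\ell^{2n}$ for an integral matrix $X$ of rank $i$ modulo $\ell$. Multiplying $h$ on the right by an element of $\Hb_0(\ZZ_\ell)$, we can arrange that $X\equiv X_i$ modulo $\ell$. Thus $L=hg_i\ZZ_\ell^{2n}$, and
\[
F^{a+b+i}f(L)=F^{2b}f(g_i).
\]

The point is that this does not depend on $a$, so we can sum over $a$ first. Write $\varepsilon(k)=(-1)^k\ell^{\binom k2-nk}$. The left-hand side of Theorem \ref{ThmB} equals
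\[
\sum_{i=0}^nR_i\sum_{b=0}^{n-i}\qb{n-i}b\left(\sum_{a=0}^{n-i}\varepsilon(a+b+i)\qb{n-i}a\right)F^{2b}f(g_i).
\]
We have $\varepsilon(a+b+i)=\varepsilon(b+i)\,(-1)^a\ell^{\binom a2}y^a$ with $y=\ell^{b+i-n}$, so (\ref{qBinomial}) gives
\begin{equation}\label{Inner}
\sum_{a=0}^{n-i}\varepsilon(a+b+i)\qb{n-i}a=\varepsilon(b+i)\prod_{s=1}^{n-i}(1-\ell^{b-s}).
\end{equation}
If $1\leq b\leq n-i$, the factor with $s=b$ vanishes. If $b=0$, the right-hand side is $\gamma_i/R_i$, because $\varepsilon(i)=(-1)^i\prod_{s=n-i+1}^n\ell^{-s}$.
\end{proof}

\subsection{Integrality}

For $h=\diag(h_1,h_2)$ and any $X$ one has
\begin{equation}\label{Conjugate}
u(X)^{-1}\,h\,u(X)=\begin{pmatrix}h_1&h_1X-Xh_2\\&h_2\end{pmatrix}.
\end{equation}

\begin{lemma}\label{TameLevel}
Let $U_{\ell,i}$ be the group of $h\in\Hb_0(\QQ_\ell)\cap g_i\GL_{2n}(\ZZ_\ell)g_i^{-1}$ with $\nu(h)\in1+\ell\ZZ_\ell$. Then $U_{\ell,i}$ is a subgroup of $\Hb_0(\ZZ_\ell)$ whose index divides the integer $\ell^{n(n+1)/2}\gamma_i$.
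\end{lemma}

\begin{proof}
By (\ref{Conjugate}), the intersection consists of the $h\in\Hb_0(\ZZ_\ell)$ with $h_1X_ih_2^{-1}\equiv X_i$ modulo $\ell$. It has index $R_i$, since the matrices of rank $i$ form one orbit. The condition on $\nu$ multiplies the index by a divisor of $\ell-1$, which settles the case $i<n$. If $i=n$, then $h_1\equiv h_2$ modulo $\ell$ and the condition on $\nu$ is automatic.
\end{proof}

Although we do not need it, we note that the main local result of Graham and Shah follows at once. This is \cite[Theorem 7.1]{GS23}, or parts (2) and (3) of their Theorem B. The hypotheses that $\sigma$ is generic and unitary and that $\chi$ has finite order are not required.

\begin{corollary}
The numbers $b_i=\ell^{n^2}\gamma_i/(\ell-1)$ are integers, and $[\Hb_0(\ZZ_\ell):U_{\ell,i}]$ divides $(\ell-1)b_i$. If $\varphi_0$ is a spherical vector in an irreducible unramified representation $\sigma$ of $\GL_{2n}(\QQ_\ell)$, $\chi$ is an unramified character of $\QQ_\ell^\times$, and $\mathfrak z\in\mathrm{Hom}_{\Hb_0(\QQ_\ell)}(\sigma,\chi\circ\nu)$, then
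\[
\sum_{i=0}^nb_i\,\mathfrak z(g_i\varphi_0)=\frac{\ell^{n^2}}{\ell-1}\,L(\sigma\otimes\chi,1/2)^{-1}\,\mathfrak z(\varphi_0).
\]
\end{corollary}

\begin{proof}
The first sentence follows from Lemma \ref{TameLevel} and the fact that $\ell-1$ divides $R_n=|\GL_n(\FF_\ell)|$. For the identity, apply Theorem \ref{ThmB} to $f(g)=\mathfrak z(g\varphi_0)$ with $F=\chi(\ell)$, and use (\ref{Satake}).
\end{proof}

\section{Vertical norm relations}\label{SecVertical}

In this section we prove the relation at $p$ and use it to produce cohomologically trivial classes. For $r\geq1$ put $\eta_r=u(1)\tau^r\in\GL_{2n}(\QQ_p)$, and let $U_{p,r}\subset\Hb_0(\ZZ_p)$ be defined by the condition $h_1\equiv h_2$ modulo $p^r$.

\begin{lemma}\label{Wild}
\leavevmode
\begin{enumerate}
\item We have $U_{p,r}\subset\eta_rJ\eta_r^{-1}$, $\nu(U_{p,r})\subset1+p^r\ZZ_p$ and $[\Hb_0(\ZZ_p):U_{p,r}]=p^{n^2(r-1)}|\GL_n(\FF_p)|$.
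\item If $m\in\cR$ and $g\in\Gb(\Af)$ is trivial at $p$, then $T_\tau Z_{mp^r}(g\eta_r)=p^{n^2}Z_{mp^r}(g\eta_{r+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{Conjugate}), $\eta_r^{-1}h\eta_r$ is block upper triangular with entries $h_1$, $p^{-r}(h_1-h_2)$ and $h_2$. This gives the first inclusion in (1). The second is clear, and the index is $|\GL_n(\ZZ/p^r)|$.

For (2), write $J\tau J=\bigsqcup_Xu(X)\tau J$, where $X$ runs over the $p^{n^2}$ integral matrices modulo $p$. With $h=\diag(1+p^rX,1)$ we have
\[
\eta_r\,u(X)\tau=u(1+p^rX)\,\tau^{r+1}=h\,\eta_{r+1}\,h^{-1}.
\]
Here $h\in K$, and $\theta_{mp^r}(h)=1$ by (\ref{Theta}). Now apply parts (3) and (1) of Proposition \ref{Formal}.
\end{proof}

Let $D$ be the subspace of all $y\in\Hc^{2n}(Y_{\overline E},\sV(n))$ such that $\cU^sy\to0$ as $s\to\infty$, and let $Q\in\QQ_p[X]$ be the characteristic polynomial of $\cU$ on $D$. The roots of $Q$ have positive valuation, so $Q(\alpha)\neq0$.

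\begin{lemma}\label{Trivial}
Let $m\in\cR$, and let $z_r\in\mathcal M_{mp^r}$ $(r\geq1)$ be a bounded sequence with $\Tr^{mp^{r+1}}_{mp^r}z_{r+1}=\cU z_r$. Then $Q(\cU)\bar z_r=0$ for all $r$.
\end{lemma}

\begin{proof}
Fix $r$. The classes $\bar z_s$ lie in a Galois stable lattice of a finite-dimensional space, and $\bar z_s$ is fixed by $\Gal(\overline E/E[mp^s])$. Finitely many of them span the rest, so all of them are fixed by $\Gal(\overline E/E[mp^t])$ for some $t\geq r$. For $s\geq t$ the extension $E[mp^s]/E[mp^t]$ has degree $p^{s-t}$, and therefore
\[
\cU^{s-r}\bar z_r=\sum_{\sigma\in\Gal(E[mp^s]/E[mp^r])}\sigma\bar z_s=p^{s-t}\sum_{\sigma\in\Gal(E[mp^t]/E[mp^r])}\sigma\bar z_s.
\]
This tends to $0$ as $s\to\infty$. Hence $\bar z_r$ lies in $D$, which is killed by $Q(\cU)$.
\end{proof}

\section{The anticyclotomic Euler system}\label{SecES}

\subsection{The cycles}

Fix any $\xi\in\prod_{q\in S}\Gb(\QQ_q)$, for example $\xi=1$. For a prime $\ell\in\cR$, write $w_\ell$, $g_{\ell,i}$ and $\gamma_{\ell,i}$ for the objects $w$, $g_i$ and $\gamma_i$ at $\ell$. For $m\in\cR$, let $I(m)$ be the set of tuples $\mathbf i=(i_\ell)_{\ell\mid m}$ with $0\leq i_\ell\leq n$, and put
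\[
g_{\mathbf i}=\xi\prod_{\ell\mid m}w_\ell\,g_{\ell,i_\ell},\qquad\gamma_{\mathbf i}=\prod_{\ell\mid m}\gamma_{\ell,i_\ell}.
\]
For $r\geq1$ we define
\[
z_{m,r}=p^{(\kappa+n^2)r}\sum_{\mathbf i\in I(m)}\gamma_{\mathbf i}\,Z_{mp^r}(g_{\mathbf i}\eta_r)\in\mathcal M_{mp^r}.
\]

\begin{proposition}\label{CycleRelations}
\leavevmode
\begin{enumerate}
\item If $\ell$ is prime and $\ell m\in\cR$, then $\Tr^{\ell mp^r}_{mp^r}z_{\ell m,r}=\mathcal P_\lambda(\Fr_\lambda^{-1})\,z_{m,r}$.
\item $\Tr^{mp^{r+1}}_{mp^r}z_{m,r+1}=\cU z_{m,r}$.
\item The family $(z_{m,r})_{m\in\cR,\,r\geq1}$ is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N=mp^r$, take $\mathbf i\in I(m)$, and put $g=g_{\mathbf i}\eta_r$.

(1) The element $g$ is trivial at $\ell$. Consider the function $f(y)=Z_N(gw_\ell y)$ on $\GL_{2n}(\QQ_\ell)$. Conjugation by $w_\ell$ inverts $\nu$, so by Proposition \ref{Formal}(1) and (\ref{Theta}) this function satisfies the hypothesis of Theorem \ref{ThmB} with $F=\Fr_\lambda^{-1}$. Since $w_\ell$ permutes $\cL_k$, Proposition \ref{Formal}(3) gives $\sum_{L\in\cL_k}f(L)=T_{\lambda,k}Z_N(g)$. By Theorem \ref{ThmB} and Proposition \ref{Formal}(2),
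\[
\mathcal P_\lambda(\Fr_\lambda^{-1})\,Z_N(g)=\sum_{i=0}^n\gamma_{\ell,i}\,Z_N(gw_\ell g_{\ell,i})=\Tr^{\ell N}_N\sum_{i=0}^n\gamma_{\ell,i}\,Z_{\ell N}(gw_\ell g_{\ell,i}).
\]
Multiply by $p^{(\kappa+n^2)r}\gamma_{\mathbf i}$ and sum over $\mathbf i$.

(2) This follows term by term from Lemma \ref{Wild}(2) and Proposition \ref{Formal}(2).

(3) Let $U_0$ be the group of $h\in\Hb(\Af)\cap\xi K\xi^{-1}$ such that $\nu(h)=\bar s/s$ for some $s\in\widehat{\mathcal O}_E^\times$. It is compact and open, does not depend on $m$, $r$ or $\mathbf i$, and has $\Hb_0(\ZZ_q)$ as a direct factor for each prime $q\mid N$. Let $U$ be obtained from $U_0$ by replacing this factor with $U_{p,r}$ at $p$, and with $w_\ell U_{\ell,i_\ell}w_\ell^{-1}$ at each $\ell\mid m$.

By Lemmas \ref{TameLevel} and \ref{Wild}(1), we have $U\subset gKg^{-1}$. The character $\theta_N$ is trivial on the new factors by (\ref{Theta}). It is trivial on the remaining factor because there $s$ can be taken in $\widehat{\mathcal O}_E^\times$ and equal to $1$ at all primes dividing $N$. So $U$ is admissible for $(g,N)$. The same two lemmas give
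\[
|\GL_n(\FF_p)|\;p^{n^2r}\gamma_{\mathbf i}\;\in\;[U_0:U]\,\ZZ_p=\frac{\vol(U_0)}{\vol(U)}\,\ZZ_p.
\]
Finally, $\tau$ acts on the weight spaces of $V$ by scalars $p^j$ with $j\leq\kappa$. Hence the vectors $p^{\kappa r}g^{-1}v=(p^\kappa\tau^{-1})^ru(-1)v$ all lie in one lattice. The claim now follows from Proposition \ref{Formal}(4).
\end{proof}

\subsection{The Euler system}

By Proposition \ref{CycleRelations} and Lemma \ref{Trivial}, the classes $Q(\cU)z_{m,r}$ vanish over $\overline E$. We can therefore make the following definition.

\begin{definition}\label{DefClasses}
For $m\in\cR$ and $r\geq1$, set
\[
d_{mp^r}=\alpha^{-r}\,Q(\alpha)^{-1}\,\AJ_\varphi\big(Q(\cU)z_{m,r}\big)\in\Hc^1(E[mp^r],W),
\qquad d_m=\cores^{E[mp]}_{E[m]}d_{mp}.
\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Proposition \ref{Formal}(3), the operators $\cU$ and $T_{\lambda,k}$ commute on the span of the classes $Z_N(g)$. Apply $Q(\cU)$ and then $\AJ_\varphi$ to parts (1) and (2) of Proposition \ref{CycleRelations}. By (\ref{Eigen}), the classes $d_{mp^r}$ satisfy (\ref{Relations}) for $r\geq1$. The case $r=0$ follows by corestriction.

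Since $\alpha$ is a unit, Proposition \ref{CycleRelations}(3) and Lemma \ref{Bounded} show that the family $(d_{mp^r})$ is bounded. Choose a positive integer $C_1$ and classes $c'_{mp^r}\in\Hc^1(E[mp^r],T)$ lifting $C_1d_{mp^r}$. They satisfy (\ref{Relations}) modulo the kernel of
\[
\Hc^1(E[mp^r],T)\to\Hc^1(E[mp^r],W).
\]
This kernel is a quotient of $\Hc^0(E[mp^r],W/T)$, which is a subgroup of $B=\Hc^0(E^{\mathrm{ab}},W/T)$.

The space $\Hc^0(E^{\mathrm{ab}},W)$ is a subrepresentation of $W$ with abelian image. It is zero, because $W$ is absolutely irreducible of dimension at least $2$. So $B$ is a cofinitely generated $\ZZ_p$-module with zero Tate module, and is finite. The classes $c_{mp^r}=|B|\,c'_{mp^r}$ satisfy (\ref{Relations}) exactly, and we take $C=|B|\,C_1$.
\end{proof}

\begin{remark}\label{Comparison}
We compare these classes with those of Graham and Shah, as described in \cite[\S\S 9.4--9.5]{GS23}. Take their test function at $S$ to be the indicator function of the coset of $\xi$; other choices give linear combinations of Galois conjugates of such systems. Their class of conductor $p^r$ starts from $p^{\kappa r}(\iota_{\xi\eta_r,p^r})_*(s_{\xi\eta_r})$, formed at the level $U$ in the proof of Proposition \ref{CycleRelations}(3). This is $z_{1,r}$ times a non-zero constant independent of $r$. They localise at the eigenvalue $\alpha$ of $\cU$, and then apply $\cU^{-r}$, the Abel--Jacobi map and $\pr_\varphi$. By (\ref{Eigen}), inserting $Q(\cU)$ multiplies the outcome by $Q(\alpha)$, so their class is the same constant times $d_{p^r}$.

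At primes $\ell\mid m$ they use the matrices $g_{\ell,i}$ without the factor $w_\ell$. With our conventions, omitting the $w_\ell$ leaves the classes $d_{p^r}$ unchanged and replaces $\Fr_\lambda^{-1}$ by $\Fr_\lambda$ in (\ref{Relations}). Both forms of the relation therefore hold, and Theorem \ref{ThmA} does not depend on the sign chosen in the reciprocity law (\ref{Reciprocity}).
\end{remark}

\end{document}
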